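\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\ddc}{i\partial\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\raggedbottom
\title[Ricci defect and RCD structures]{Ricci defect, Hessian estimates and RCD structures on K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
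Guo, Song and Sturm proved that, on a compact klt K\"ahler space, a singular K\"ahler metric with bounded potentials, $L^p$ volume density and Ricci curvature bounded below completes to a compact noncollapsed RCD space. We give a short proof of their theorem. The main step is a weighted Hessian inequality on closed K\"ahler manifolds in which the negative Ricci curvature enters only through its $L^1$ norm. It yields the weak Bochner inequality after a single Monge--Amp\`ere approximation. The proof needs no Ricci entropy bound, no uniform Sobolev or heat kernel estimate, and no spectral convergence.
\end{abstract}
\maketitle

\section{Introduction}

Canonical metrics on singular complex spaces are obtained by solving complex Monge--Amp\`ere equations. The theorems of Aubin and Yau \cite{Aubin,Yau}, Ko\l odziej \cite{Kolodziej} and Eyssidieux--Guedj--Zeriahi \cite{EGZ} produce currents with bounded potentials which are smooth K\"ahler metrics on the regular locus. These metrics are in general incomplete. To apply comparison geometry to them, one has to know that a Ricci lower bound on the regular locus persists on the metric completion, in the synthetic sense of RCD theory \cite{AGS,EKS}.

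Honda \cite{Honda} reduced questions of this kind to a gradient bound for eigenfunctions. Sz\'ekelyhidi \cite{Sz} obtained that bound for singular K\"ahler--Einstein metrics which can be approximated by cscK metrics on a resolution, using the Sobolev and heat kernel estimates of Guo--Phong--Song--Sturm \cite{GPSS1,GPSS2}. The condition on the approximating metrics was then relaxed to a bound on their negative Ricci curvature, in $L^2$ by Guo--Song \cite{GS}, and in $L^p$ with $p>(2n-1)/n$ by Chen--Chiu--Hallgren--Sz\'ekelyhidi--T\^o--Tong \cite{CCHSTT}. Fu--Guo--Song \cite{FGS} treated complex dimension three.

The general case is due to Guo--Song--Sturm \cite{GSS}. They show that a bound in $L\log L$, which they call Ricci entropy, is sufficient. They verify this bound for twisted K\"ahler--Einstein metrics with smooth twist, and reach arbitrary metrics by a second approximation. Their theorem has since been applied to log canonical pairs by Fu--Song \cite{FS}.

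It was already shown in \cite[Proposition 3.1]{CCHSTT} that approximations with a Ricci lower bound up to an error tending to zero in $L^1$ always exist. The observation of this paper is that such $L^1$ control is enough for the RCD property. Let $u$ be a smooth function on a closed K\"ahler manifold with $\ric\ge-(1+\rho)g$, where $\rho\ge0$. One integration by parts gives, for every $R>0$,
\begin{equation}\label{eq:key}
 \int\frac{|\nabla^2u|^2}{(1+|\nabla u|^2/R)^2}\,dV
 \le\int\bigl((\Delta u)^2+|\nabla u|^2\bigr)\,dV+R\int\rho\,dV.
\end{equation}
Along the approximation, the last term tends to zero for each fixed $R$. Letting $R\to\infty$ afterwards, we get an $L^2$ Hessian bound for the singular metric, and the weak Bochner inequality follows.

Here is the precise setting. Let $X$ be a connected compact normal K\"ahler space of dimension $n\ge2$ with klt singularities. Let $\theta$ be a smooth K\"ahler form on $X$, and let $\Omega$ be the adapted measure determined by a smooth Hermitian metric on the $\mathbb Q$-line bundle $K_X$. Thus $\ric(\Omega)$ is a smooth form on $X$.

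\begin{definition}
Given $p>1$ and $K>0$, a current $\omega=\theta+\ddc\varphi$ lies in $\cK_{\theta,\Omega}(p,K)$ if $\varphi$ is a bounded $\theta$-plurisubharmonic function and $\omega^n=e^{-\psi}\Omega$ with $\|e^{-\psi}\|_{L^p(X,\Omega)}\le K$.
\end{definition}

When $\omega$ is a smooth K\"ahler metric on $M=X_{\reg}$, we write $(\overline X,d)$ for the completion of the length space $(M,\omega)$, and $\mu$ for the measure $\omega^n$ extended by zero. We prove the following result, which is \cite[Theorem 1.1]{GSS}.

\begin{theorem}[Guo--Song--Sturm]\label{thm:main}
Assume that $\omega\in\cK_{\theta,\Omega}(p,K)$ restricts to a smooth K\"ahler metric on $X_{\reg}$, and that $\ric(\omega)\ge-\omega$ there. Then $(\overline X,d,\mu)$ is compact and is a noncollapsed $\RCD(-1,2n)$ space.
\end{theorem}

Noncollapsed is meant in the sense of \cite{DPG}, up to the normalization of the volume form: $\mu=n!\,\cH^{2n}$.

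The proof is arranged as follows. Section~\ref{sec:bochner} shows that an $L^2$ Hessian bound implies the RCD condition. Section~\ref{sec:approx} constructs the approximating metrics. Section~\ref{sec:defect} proves \eqref{eq:key}, and Section~\ref{sec:bounding} shows that its last term tends to zero. Compactness is proved in Section~\ref{sec:proof}.

The new ingredient is \eqref{eq:key} and its use. It grew out of two ideas in \cite[Sections 3 and 5]{GSS}: the $(1,1)$-part of the Hessian is controlled with no curvature assumption, and the other part is best studied through $\log(1+|\nabla u|^2)$. The $L^1$ approximation is a variant of the one in \cite{CCHSTT}, which has a precursor in the work of Guenancia \cite{Guenancia}. We prove it in full, with the maximum principle in place of pluripotential stability estimates. The last steps of Section~\ref{sec:bochner} follow Honda \cite{Honda}. Compactness is taken from \cite{GPSS1,GPSS2} in \cite{GSS}; we give a direct argument using ideas of Y.~Li \cite{Li} and Dinh--Marinescu--Vu \cite{DMV}.

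No result of \cite{GSS}, \cite{CCHSTT} or \cite{GPSS1,GPSS2} is used. Apart from the Bochner characterization of RCD spaces (Theorem~\ref{thm:BE}), the outside results we need are classical, and they are recalled where they occur.

\section{Preliminaries}\label{sec:prelim}

From now on $\omega$ is as in Theorem~\ref{thm:main}, with Riemannian metric $g$ and volume form $dV=\omega^n/n!$. We put $\Delta_\omega u=\tr_\omega\ddc u$, so that the Riemannian Laplacian is $\Delta=2\Delta_\omega$. Constants $c,C>0$ may depend on $X$ and $\omega$, but never on the indices $j,k$ of a sequence.

\subsection{The resolution}

By Hironaka's theorem there is a log resolution $\pi:Y\to X$, isomorphic over $M$, with the following property; see \cite[Lemma 2.2]{CMM}. Identify $M$ with $Y\setminus E$, where $E=\bigcup E_i$ is the exceptional divisor, and put $\vartheta=\pi^*\theta$. There are numbers $b_i>0$ and defining sections $s_i$ of $E_i$, with smooth Hermitian norms $|s_i|\le1$, such that
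\begin{equation}\label{eq:barrier}
 \chi=\sum_ib_i\log|s_i|^2\le0,\qquad
 \vartheta+\ddc\chi=\theta_Y\quad\text{on }M,
\end{equation}
where $\theta_Y$ is a K\"ahler form on $Y$. The klt condition says that
\begin{equation}\label{eq:klt}
 \pi^*\Omega=\prod_i|s_i|^{2a_i}\,\Omega_Y,\qquad a_i>-1,
\end{equation}
for a smooth positive volume form $\Omega_Y$. Let $V=\int_Y\vartheta^n$.

\begin{lemma}\label{lem:mass}
We have
\[
 \int_M\omega^n=\int_M\vartheta\wedge\omega^{n-1}
 =\int_M\theta_Y\wedge\omega^{n-1}=\int_Y\theta_Y\wedge\vartheta^{n-1}=V.
\]
\end{lemma}
\begin{proof}
Since $\pi^*\varphi$ is bounded, the Bedford--Taylor products of $\pi^*\omega$ put no mass on $E$, and their total masses depend only on the cohomology classes \cite{BT,GZ}. It remains to check the last equality. By the Poincar\'e--Lelong formula,
\[
 \int_Y(\vartheta-\theta_Y)\wedge\vartheta^{n-1}=2\pi\sum_ib_i\int_{E_i}\vartheta^{n-1}.
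\]
The right side vanishes, because $\dim\pi(E_i)\le n-2$ by normality.
\end{proof}

\begin{lemma}\label{lem:density}
Write $\omega^n=F\theta_Y^n$ on $M$. Then $\log F\ge N_0\chi-C$ for some $N_0>0$, and $F\in L^q(\theta_Y^n)$ for some $q>1$.
\end{lemma}
\begin{proof}
On $M$ we have
\[
 \ddc(\psi+\varphi)=\ric(\omega)+\omega-\theta-\ric(\Omega)\ge-C\theta.
\]
A plurisubharmonic function on the regular locus of a normal space extends plurisubharmonically across the singular set \cite{GR}, and so is locally bounded above. Hence $\psi\le C$, and the first claim follows from \eqref{eq:klt}.

Next, $H=\pi^*\Omega/\theta_Y^n$ lies in $L^{1+\delta}(\theta_Y^n)$ for some $\delta>0$, and $F=e^{-\psi}H$. For $1<q<p$, H\"older's inequality gives
\[
 \int_MF^q\theta_Y^n\le K^q\Bigl(\int_MH^{q(p-1)/(p-q)}\theta_Y^n\Bigr)^{1-q/p},
\]
which is finite for $q$ close to $1$.
\end{proof}

\subsection{Sobolev spaces}

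Let $W^{1,2}$ be the space of $u\in W^{1,2}_{\loc}(M)$ with $u,\nabla u\in L^2(M,dV)$. The Lipschitz functions $\eta_k=\max(1+\chi/k,0)$ have compact support in $M$ and increase to $1$. Since $\Delta\chi\ge-2\tr_\omega\vartheta$, Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:cutoff}
 \int_M|\nabla\eta_k|^2dV=-\frac1k\int_M\eta_k\Delta\chi\,dV\le\frac Ck\longrightarrow0.
\end{equation}
Thus $\eta_ku\to u$ in $W^{1,2}$ for bounded $u\in W^{1,2}$. By truncation and mollification, $C_c^\infty(M)$ is dense in $W^{1,2}$. We denote by $D(\Delta)\subset W^{1,2}$ the domain of the self-adjoint Laplacian associated with the Dirichlet integral on $W^{1,2}$.

\begin{lemma}\label{lem:cheeger}
The Sobolev space of $(\overline X,d,dV)$ is $W^{1,2}$, and the minimal relaxed slope of $u\in W^{1,2}$ is $|\nabla u|$. If $|\nabla u|\le1$ almost everywhere, then $u$ has a $1$-Lipschitz representative on $\overline X$.
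\end{lemma}
\begin{proof}
The Cheeger energy $\Ch$ is the $L^2$ relaxation of $\frac12\int(\operatorname{lip}u)^2dV$ on bounded Lipschitz functions. For such functions $\operatorname{lip}u=|\nabla u|$ almost everywhere, since $M$ is open and has full measure. By lower semicontinuity, $\Ch(u)<\infty$ implies $u\in W^{1,2}$ and $\int|\nabla u|^2dV\le2\Ch(u)$. Conversely, approximating $u\in W^{1,2}$ by elements of $C_c^\infty(M)$ shows that $|\nabla u|$ is a relaxed slope of $u$. Hence it is the minimal one.

If $|\nabla u|\le1$, then $u$ has a locally $1$-Lipschitz representative on $M$. This is $1$-Lipschitz for the length distance $d$, and extends to $\overline X$.
\end{proof}

\subsection{The Bochner characterization}

The following combines results of Ambrosio--Gigli--Savar\'e \cite{AGS}, Erbar--Kuwada--Sturm \cite{EKS}, Ambrosio--Mondino--Savar\'e \cite{AMS} and Cavalletti--Milman \cite{CM}.

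\begin{theorem}\label{thm:BE}
Let $(Z,d)$ be a complete separable length space with a finite Borel measure $\mathfrak m$ of full support. Assume that the Cheeger energy is quadratic, and that every Sobolev function with $|\nabla u|\le1$ has a $1$-Lipschitz representative. Assume also that
\begin{equation}\label{eq:BE}
 \frac12\int|\nabla u|^2\Delta\xi\,d\mathfrak m\ge
 \int\xi\Bigl(\frac{(\Delta u)^2}{2n}+\langle\nabla\Delta u,\nabla u\rangle-|\nabla u|^2\Bigr)d\mathfrak m
\end{equation}
for all $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$, and all bounded $\xi\in D(\Delta)$ with $\xi\ge0$ and $\Delta\xi\in L^\infty$. Then $(Z,d,\mathfrak m)$ is an $\RCD(-1,2n)$ space.
\end{theorem}

In such a space, closed balls are compact and the Bishop--Gromov inequality holds \cite{Sturm}. Fix $x_0\in Z$. Comparing $B(x,r)$ with the ball $B(x,d(x_0,x)+1)$, which contains $B(x_0,1)$, we get
\begin{equation}\label{eq:BG}
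 \mathfrak m(B(x,r))\ge c\,r^{2n}e^{-Cd(x_0,x)}\qquad(x\in Z,\ 0<r\le1).
\end{equation}

\section{Hessian to Bochner}\label{sec:bochner}

For $f\in L^2$, let $u_f\in D(\Delta)$ be the unique solution of $2u-\Delta u=f$. It satisfies $\|u_f\|_{W^{1,2}}\le\|f\|_2$, and it is smooth on $M$ if $f$ is.

\begin{proposition}\label{prop:bochner}
Suppose that $\nabla^2u_f\in L^2(M)$ for every $f\in C_c^\infty(M)$. Then $(\overline X,d,\mu)$ is a noncollapsed $\RCD(-1,2n)$ space.
\end{proposition}
\begin{proof}
Let $f\in C_c^\infty(M)$, $u=u_f$ and $v=|\nabla u|$. By hypothesis $v\in W^{1,2}$, since $|\nabla v|\le|\nabla^2u|$. Bochner's formula on $M$ gives
\begin{equation}\label{eq:bochner}
 \tfrac12\Delta v^2\ge|\nabla^2u|^2+\langle\nabla\Delta u,\nabla u\rangle-v^2.
\end{equation}

We first show that $v$ is bounded. Fix $L>\sup|\nabla f|$. Substituting $\Delta u=2u-f$ in \eqref{eq:bochner}, we find $\Delta v\ge v-L$ wherever $v>0$. Test this against $\eta_k\zeta$, where $\zeta=\min((v-L)_+,1)$. Since $\langle\nabla\zeta,\nabla v\rangle\ge0$,
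\[
 \int_M\eta_k\zeta\,(v-L)\,dV\le\|\nabla\eta_k\|_2\|\nabla v\|_2\longrightarrow0.
\]
Hence $v\le L$, and therefore $v^2\in W^{1,2}$.

Let $\xi$ be as in Theorem~\ref{thm:BE}. Multiply \eqref{eq:bochner} by $\eta_k\xi$, integrate by parts, and use $|\nabla^2u|^2\ge(\Delta u)^2/2n$. The term containing $\nabla\eta_k$ is at most $\|\xi\|_\infty\|\nabla\eta_k\|_2\|\nabla v^2\|_2$, which tends to zero. So the left side tends to
\[
 -\frac12\int_M\langle\nabla\xi,\nabla v^2\rangle\,dV=\frac12\int_Mv^2\Delta\xi\,dV,
\]
and \eqref{eq:BE} holds for $u$.

Any $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$ equals $u_f$ for some $f\in W^{1,2}$. Choose $f_i\in C_c^\infty(M)$ converging to $f$ in $W^{1,2}$. Then $u_{f_i}\to u$ and $\Delta u_{f_i}\to\Delta u$ in $W^{1,2}$. Since $\xi$ and $\Delta\xi$ are bounded, \eqref{eq:BE} passes to the limit. By Lemma~\ref{lem:cheeger} and Theorem~\ref{thm:BE}, the completion is $\RCD(-1,2n)$. This condition is unchanged when $dV$ is replaced by $\mu=n!\,dV$.

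Finally, $dV=\cH^{2n}$ on $M$, so we need only show that $\cH^{2n}(S)=0$ for each compact $S\subset\overline X\setminus M$. Take a maximal $2r$-separated subset of $S$, with $N_r$ points. By \eqref{eq:BG}, $N_rr^{2n}$ is at most a constant times the measure of the $r$-neighborhood of $S$. That measure tends to $\mu(S)=0$ as $r\to0$. The $N_r$ balls of radius $2r$ cover $S$, so $\cH^{2n}(S)=0$.
\end{proof}

\section{Monge--Amp\`ere approximations}\label{sec:approx}

\subsection{The approximating equation}

Put $N=N_0+1$ and $G=\varphi+N\chi-\log F$, so that
\[
 \omega^n=e^{\varphi+N\chi-G}\theta_Y^n\qquad\text{on }M.
\]
The function $G$ is smooth on $M$, and it tends to $-\infty$ along $E$ by Lemma~\ref{lem:density}. Moreover,
\[
 \ddc G=\ric(\omega)+\omega-\vartheta-\ric(\theta_Y)+N(\theta_Y-\vartheta)\ge-C\theta_Y.
\]

Fix a smooth convex function $m$ on $\mathbb R$ with $m(t)=t$ for $t\ge0$ and $m$ constant for $t\le-2$. Then $0\le m'\le1$ and $t\le m(t)\le\max(t,0)$. For $j\ge1$ define
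\[
 G_j=m(G+j)-j,\qquad \chi_j=m(\chi+k_j)-k_j,
\]
where $k_j\ge j$ is so large that $e^{\varphi-Nk_j-G_j}\le j^{-n}$ on $M$. Both functions are constant near $E$, hence smooth on $Y$. They satisfy
\begin{equation}\label{eq:qpsh}
 \ddc G_j\ge-C\theta_Y,\qquad\ddc\chi_j\ge-C\theta_Y.
\end{equation}
Since $G_j\ge G$ and $\chi\le\chi_j\le\max(\chi,-k_j)$, the choice of $k_j$ gives
\begin{equation}\label{eq:sub}
 e^{\varphi+N\chi_j-G_j}\theta_Y^n\le\omega^n+j^{-n}\theta_Y^n\le(\omega+j^{-1}\theta_Y)^n\qquad\text{on }M.
\end{equation}

The form $\vartheta+j^{-1}\theta_Y$ is K\"ahler. By the theorem of Aubin and Yau \cite{Aubin,Yau}, there is $\varphi_j\in C^\infty(Y)$ with
\begin{equation}\label{eq:MA}
 \omega_j=\vartheta+j^{-1}\theta_Y+\ddc\varphi_j>0,\qquad
 \omega_j^n=e^{\varphi_j+N\chi_j-G_j}\theta_Y^n.
\end{equation}
The compact sets $M_j=\{G\ge-j,\ \chi\ge-j\}$ exhaust $M$, and
\begin{equation}\label{eq:local}
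 \chi_j=\chi,\qquad\omega_j^n=e^{\varphi_j-\varphi}\omega^n\qquad\text{on }M_j.
\end{equation}
Taking the Ricci form of \eqref{eq:MA} and using \eqref{eq:qpsh}, we find a constant $C_0$ such that
\begin{equation}\label{eq:T}
 \ric(\omega_j)\ge-\omega_j-T_j,\qquad T_j:=C_0\theta_Y+N\ddc\chi_j\ge0\qquad\text{on }Y.
\end{equation}

\subsection{Convergence}

\begin{lemma}\label{lem:C0}
We have $\varphi\le\varphi_j\le C$ on $M$, and $\varphi_j\to\varphi$ in $L^1_{\loc}(M)$.
\end{lemma}
\begin{proof}
For $0<\delta<1$, the function $\varphi_j-(1-\delta)\varphi-\delta\chi$ tends to $+\infty$ along $E$, so it attains its minimum at a point of $M$. At that point $\omega_j\ge(1-\delta)(\omega+j^{-1}\theta_Y)$ by \eqref{eq:barrier}. Hence $\varphi_j-\varphi\ge n\log(1-\delta)$ there, by \eqref{eq:sub} and \eqref{eq:MA}. It follows that
\[
 \varphi_j-(1-\delta)\varphi-\delta\chi\ge n\log(1-\delta)+\delta\inf\varphi\qquad\text{on }M.
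\]
Letting $\delta\to0$ gives $\varphi_j\ge\varphi$. By \eqref{eq:local} and Lemma~\ref{lem:mass},
\[
 0\le\int_{M_j}(e^{\varphi_j-\varphi}-1)\,\omega^n
 \le\int_Y(\vartheta+j^{-1}\theta_Y)^n-\int_{M_j}\omega^n\longrightarrow0,
\]
which proves the $L^1_{\loc}$ convergence. Since $\ddc\varphi_j\ge-C\theta_Y$, the functions $\varphi_j-\sup_Y\varphi_j$ are bounded in $L^1(Y)$ by the compactness of normalized quasi-plurisubharmonic functions \cite{GZ}. Therefore $\sup_Y\varphi_j\le C$.
\end{proof}

\begin{proposition}\label{prop:approx}
The metrics $\omega_j$ converge to $\omega$ in $C^\infty_{\loc}(M)$.
\end{proposition}
\begin{proof}
We use the barrier $\chi$ as in Tsuji \cite{Tsuji}, and absorb $\chi_j$ as in P\u aun \cite{Paun}. Let $\tau=\tr_{\omega_j}\theta_Y$, and let $C_1\ge0$ bound the bisectional curvature of $\theta_Y$ from above. The Chern--Lu inequality \cite{Lu} and \eqref{eq:T} give
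\[
 \Delta_{\omega_j}\log\tau
 \ge\frac{\langle\ric(\omega_j),\theta_Y\rangle_{\omega_j}}{\tau}-C_1\tau
 \ge-1-\tr_{\omega_j}T_j-C_1\tau.
\]
Also $\Delta_{\omega_j}(\chi-\varphi_j)\ge\tau-n$ on $M$. With $A=C_0+C_1+1$, the function
\[
 Q=\log\tau+N\chi_j+A(\chi-\varphi_j)
\]
therefore satisfies $\Delta_{\omega_j}Q\ge\tau-1-An$ on $M$. It tends to $-\infty$ along $E$, and $\tau\le1+An$ at its maximum. Since $\chi\le\chi_j\le0$ and $|\varphi_j|\le C$, we obtain $Q\le C$, and then $\tau\le Ce^{-(N+A)\chi}$.

Together with \eqref{eq:local}, this makes $\omega_j$ uniformly equivalent to $\theta_Y$ on each compact subset of $M$. In particular $\varphi_j$ is locally bounded in $C^{1,\alpha}$. A smooth plurisubharmonic solution of $\det(u_{i\bar k})=e^h$, with $u$ and its Laplacian bounded and $h$ bounded in $C^\alpha$, satisfies an interior $C^{2,\alpha'}$ estimate (Evans--Krylov; see \cite{Wang}). This estimate and Schauder theory, applied to \eqref{eq:local}, bound all derivatives of $\varphi_j$ locally. Lemma~\ref{lem:C0} identifies the limit.
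\end{proof}

\section{Ricci defect}\label{sec:defect}

\begin{definition}
Let $\omega'$ be a K\"ahler metric on $Y$, and let $\rho(x)\ge0$ be the least number such that $\ric(\omega')\ge-(1+\rho(x))\omega'$ at $x$. The Ricci defect of $\omega'$ is
\[
 \Def(\omega')=\int_Y\rho\,dV_{\omega'}.
\]
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that $\omega_j$ are any K\"ahler metrics on $Y$ with $\omega_j\to\omega$ in $C^\infty_{\loc}(M)$ and $\Def(\omega_j)\to0$. Then $(\overline X,d,\mu)$ is a noncollapsed $\RCD(-1,2n)$ space.
\end{proposition}

This contains the entropy criterion \cite[Proposition 5.1]{GSS}. For the approximations considered there, $\rho_j\to0$ locally uniformly on $M$, and small neighborhoods of $E$ have uniformly small volume. A bound on $\int\rho_j\log(1+\rho_j)\,dV_{\omega_j}$ then forces $\Def(\omega_j)\to0$.

\subsection{A weighted Hessian inequality}

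\begin{lemma}\label{lem:key}
Let $\omega'$ be a K\"ahler metric on $Y$. For every real $u\in C^\infty(Y)$ and every $R>0$, with all quantities taken with respect to $\omega'$,
\[
 \int_Y\frac{|\nabla^2u|^2}{(1+|\nabla u|^2/R)^2}\,dV
 \le\int_Y\bigl((\Delta u)^2+|\nabla u|^2\bigr)\,dV+R\Def(\omega').
\]
\end{lemma}
\begin{proof}
Subscripts denote covariant derivatives in a unitary frame, and repeated indices are summed. We omit $dV$ from the integrals. Put
\[
 t=u_iu_{\bar i},\qquad P=\sum|u_{ik}|^2,\qquad B=\sum|u_{i\bar k}|^2,
\]
so that $|\nabla u|^2=2t$ and $|\nabla^2u|^2=2(P+B)$. Consider the $(1,0)$-forms
\[
 \alpha_k=u_{ik}u_{\bar i},\qquad\beta_k=u_iu_{\bar ik}.
\]
Then $\partial t=\alpha+\beta$ and $|\alpha|^2\le tP$. Commuting derivatives gives
\begin{align*}
 \nabla_{\bar k}\alpha_k&=P+(\Delta_{\omega'}u)_iu_{\bar i}+\ric_{i\bar k}u_{\bar i}u_k,\\
 \nabla_{\bar k}\beta_k&=B+u_i(\Delta_{\omega'}u)_{\bar i}.
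\end{align*}
Integrating the second identity, we get
\begin{equation}\label{eq:B}
 \int_YB=\int_Y(\Delta_{\omega'}u)^2=\frac14\int_Y(\Delta u)^2.
\end{equation}
Subtracting it from the first, we get
\begin{equation}\label{eq:div}
 P-B-(1+\rho)t\le\operatorname{Re}\nabla_{\bar k}(\alpha_k-\beta_k).
\end{equation}

Let $\delta=2/R$ and $w=(1+\delta t)^{-1}$, so that $\partial w=-\delta w^2(\alpha+\beta)$. Multiply \eqref{eq:div} by $w$ and integrate by parts. Since $\operatorname{Re}\langle\alpha-\beta,\alpha+\beta\rangle=|\alpha|^2-|\beta|^2$,
\[
 \int_Yw\bigl(P-B-(1+\rho)t\bigr)
 \le\int_Y\delta w^2\bigl(|\alpha|^2-|\beta|^2\bigr)
 \le\int_Y\delta t\,w^2P.
\]
Now $w-\delta tw^2=w^2$, $w\le1$ and $wt\le R/2$. Hence
\[
 \int_Yw^2P\le\int_Y(B+t)+\frac R2\int_Y\rho.
\]
Since $w^2|\nabla^2u|^2\le2w^2P+2B$, the lemma follows from \eqref{eq:B}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}

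\begin{proof}
Let $f\in C_c^\infty(M)$, and solve $2u_j-\Delta u_j=f$ on $(Y,\omega_j)$. Squaring and integrating, we have
\begin{equation}\label{eq:energy}
 \int_Y\bigl(4u_j^2+4|\nabla u_j|^2+(\Delta u_j)^2\bigr)\,dV_{\omega_j}
 =\int_Yf^2\,dV_{\omega_j}\longrightarrow\int_Mf^2\,dV.
\end{equation}
By interior elliptic estimates, a subsequence of $u_j$ converges in $C^\infty_{\loc}(M)$ to a solution $u$ of $2u-\Delta u=f$. Fatou's lemma gives $u\in W^{1,2}$. Since $C_c^\infty(M)$ is dense in $W^{1,2}$, it follows that $u=u_f$.

Fix $R$, apply Lemma~\ref{lem:key} to $u_j$, and let $j\to\infty$. By \eqref{eq:energy} and Fatou's lemma,
\[
 \int_M\frac{|\nabla^2u|^2}{(1+|\nabla u|^2/R)^2}\,dV\le\int_Mf^2\,dV.
\]
The right side does not depend on $R$. Letting $R\to\infty$ gives $\nabla^2u_f\in L^2(M)$, and Proposition~\ref{prop:bochner} applies.
\end{proof}

\section{Bounding the Ricci defect}\label{sec:bounding}

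\begin{proposition}\label{prop:defect}
The solutions of \eqref{eq:MA} satisfy $\Def(\omega_j)\to0$.
\end{proposition}
\begin{proof}
Let $\rho_j$ be the function $\rho$ of $\omega_j$. By \eqref{eq:T}, $\rho_j\le\tr_{\omega_j}T_j$ on $Y$. Fix a compact set $S\subset M$. For large $j$, \eqref{eq:local} holds near $S$, where it gives
\[
 \ric(\omega_j)+\omega_j=\ric(\omega)+\omega+j^{-1}\theta_Y\ge0.
\]
Thus $\rho_j=0$ on $S$, and
\[
 (n-1)!\,\Def(\omega_j)\le\int_YT_j\wedge\omega_j^{n-1}-\int_ST_j\wedge\omega_j^{n-1}.
\]
By Stokes' theorem the first integral equals $C_0\int_Y\theta_Y\wedge(\vartheta+j^{-1}\theta_Y)^{n-1}$, which tends to $C_0V$ by Lemma~\ref{lem:mass}. On $S$ we have $T_j=(C_0+N)\theta_Y-N\vartheta$ for large $j$. Proposition~\ref{prop:approx} therefore yields
\[
 (n-1)!\,\limsup_{j\to\infty}\Def(\omega_j)
 \le C_0V-\int_S\bigl((C_0+N)\theta_Y-N\vartheta\bigr)\wedge\omega^{n-1}.
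\]
As $S$ exhausts $M$, the last integral tends to $C_0V$, again by Lemma~\ref{lem:mass}.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

\subsection{Integrability of the distance function}

Fix $x_0\in M$ and put $d_0=d(x_0,\cdot)$. Exponential integrability of distance functions appears in \cite[Section 4]{Li}, and the slicing below is in the spirit of \cite{DMV}. See \cite{GGZ} for related diameter bounds.

\begin{lemma}\label{lem:exp}
For every $A>0$ we have $\int_Me^{Ad_0}\,d\mu<\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:density} and H\"older's inequality, it suffices to prove this for all $A$ with $\theta_Y^n$ in place of $\mu$. Cover $Y$ by finitely many coordinate polydiscs $U\simeq\mathbb D^n$ such that $\pi^*\omega=\ddc\Phi$ on $2U$, with $\Phi$ bounded and plurisubharmonic.

Let $D\subset U$ be a disc obtained by fixing all coordinates but one, and not contained in $E$. Then $D\cap E$ is finite. Testing $\ddc\Phi$ against a fixed cutoff function on the doubled disc shows that $\int_{D\setminus E}\omega\le C\|\Phi\|_\infty$. On $D\setminus E$, the gradient of $d_0$ in the induced metric has length at most $1$. The Dirichlet integral is conformally invariant and points are removable for $W^{1,2}$ in the plane. Hence $d_0|_D\in W^{1,2}(\mathbb D)$, with Dirichlet integral bounded independently of $D$.

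Trudinger's inequality \cite{Trudinger} states that $\int_{\mathbb D}e^{c(v-\bar v)^2}\le C$ whenever $\int_{\mathbb D}|\nabla v|^2\le1$, where $\bar v$ is the mean of $v$ and $c,C$ are absolute constants. Consequently, for Lebesgue measure and uniformly in $D$,
\begin{equation}\label{eq:disc}
 \int_{D\times D}e^{nA|d_0(x)-d_0(y)|}\le C_A.
\end{equation}

For $z,w\in U$, let $z^{(k)}=(w_1,\dots,w_k,z_{k+1},\dots,z_n)$, so that $z^{(0)}=z$ and $z^{(n)}=w$. For almost every $(z,w)$, all these points lie in $M$, and
\[
 e^{A|d_0(z)-d_0(w)|}\le\sum_{k=1}^ne^{nA|d_0(z^{(k-1)})-d_0(z^{(k)})|}.
\]
The two points in the $k$th term lie on one coordinate disc. Integrating that term first in $(z_k,w_k)$ and using \eqref{eq:disc}, we see that the left side is integrable on $U\times U$. By Fubini's theorem it is integrable in $z$ for some $w\in U\cap M$. Hence $e^{Ad_0}\in L^1(U)$.
\end{proof}

\subsection{Conclusion}

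\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:approx} and~\ref{prop:defect}, the metrics \eqref{eq:MA} satisfy the hypotheses of Proposition~\ref{prop:criterion}. So $(\overline X,d,\mu)$ is a noncollapsed $\RCD(-1,2n)$ space.

Let $C$ be the constant in \eqref{eq:BG}, and take $A=C+1$. For every $x\in\overline X$,
\[
 \int_Me^{Ad_0}\,d\mu\ge e^{A(d_0(x)-1)}\mu(B(x,1))\ge c\,e^{-A}e^{d_0(x)}.
\]
By Lemma~\ref{lem:exp}, $d_0$ is bounded. Since closed balls are compact, $\overline X$ is compact.
\end{proof}

\end{document}
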